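\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{{\hat\omega}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Random periodic orbits of mildly dissipative cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouwer's theorem fails for systems with a non-periodic forcing: a cocycle of embeddings of the disc may have no finite-valued invariant graph. We prove that these graphs exist for mildly dissipative cocycles with bounded orbits, over any aperiodic ergodic base, and that they approximate every ergodic measure, including those with a zero Lyapunov exponent. This applies to real H\'enon maps of degree $d$ with stationary coefficients and mean Jacobian smaller than $1/d^2$.
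\end{abstract}

\section{Random periodic orbits}

Two basic questions about a forced dissipative system are whether it has a solution which follows the forcing, and whether such solutions account for all its statistical behaviors.

When the forcing is periodic, the first question is answered by Brouwer's theorem. When it is almost periodic, an ultimately bounded equation may have no almost periodic solution~\cite{FF}. One may ask only for a measurable invariant graph over the forcing, but Ochs and Oseledets~\cite{OO} showed that this can fail even on the interval. The remaining candidates are the finite-valued graphs, or \emph{random periodic orbits}, studied in dimension one by Kl\"unger~\cite{Kl}. On the disc they need not exist either (see section~\ref{ss.example}), and the problem is whether dissipation restores them. Their existence is known when the Lyapunov exponents are negative~\cite{LJ,JK}, when the system preserves an order~\cite{SY}, and for fiberwise Anosov systems~\cite{HLL}. We know of no result for planar systems without an invariant order which allows a zero exponent.

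The second question asks for a closing lemma without perturbation. For a single diffeomorphism, Katok~\cite{Ka} answered it for hyperbolic measures. Huang, Lian and Lu~\cite{HLL} proved the density of random periodic orbits for fiberwise Anosov systems that are mixing on the fibers. Zero exponents have been treated in the autonomous case: Crovisier and Pujals~\cite{CP} showed that the support of any invariant measure lies in the closure of the periodic points when the stable manifolds separate the disc, and Dujardin~\cite{D} proved a counterpart in $\CC^2$. The periodic points in~\cite{CP} are obtained from Brouwer's theorem applied to a return map. With an aperiodic forcing no fiber returns to itself, and there is no such map.

We answer both questions for cocycles which satisfy the separation condition of~\cite{CP}, and in particular for forced H\'enon maps. No independence, mixing or arithmetic property of the forcing is needed.
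\bigskip

Let $\sigma$ be an invertible ergodic transformation of a standard non-atomic probability space $(\Omega,\PP)$. A \emph{cocycle} is a measurable map $\omega\mapsto f_\omega$ with values in a compact set of $C^2$-diffeomorphisms of $\RR^2$ (for the $C^2$-convergence on compact sets). We write
$$F(\omega,x)=(\sigma\omega,f_\omega(x)),\qquad F^n(\omega,x)=(\sigma^n\omega,f^n_\omega(x)).$$
An \emph{invariant measure} is an $F$-invariant probability $\mu$ which projects to $\PP$. Its conditional measures on the fibers are denoted by $\mu_\omega$. An ergodic measure is \emph{periodic} if $\mu_\omega$ is almost surely equidistributed on a finite set $O_\omega$. These sets satisfy $f_\omega(O_\omega)=O_{\sigma\omega}$ and form a \emph{random periodic orbit}.

\begin{defi}\label{d.mild}
A cocycle is \emph{mildly dissipative} if there are a simply connected open set $D\subset\RR^2$ and a compact set $Q\subset D$ such that:
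\begin{itemize}
\item[--] $f_\omega(\overline D)\subset D$, and $f_\omega(x)\in Q$ for any $x\in D$ whose orbit $(f^n_\omega(x))_{n\geq0}$ is bounded;
\item[--] the Lyapunov exponents $\lambda^-\leq\lambda^+$ of any ergodic measure on $\Omega\times Q$ have a negative sum;
\item[--] if $\lambda^+\geq0$, then at almost every point for this measure neither branch of the stable manifold is contained in $D$.
\end{itemize}
\end{defi}

For a single map this condition was introduced in~\cite{CP} as strong dissipation; we use the later terminology of~\cite{CPT}. The first item holds when all the maps send a closed disc into a fixed compact subset of its interior.

Invariant measures are endowed with the narrow topology: they are tested on bounded measurable functions $\varphi(\omega,x)$ that are uniformly Lipschitz in $x$.

\begin{teo}\label{t.closing}
For a mildly dissipative cocycle, every ergodic measure on $\Omega\times Q$ is a limit of periodic measures.
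\end{teo}

This provides the substitute for Brouwer's theorem.

\begin{cor}\label{c.brouwer}
Assume that the cocycle is mildly dissipative and that, with positive probability, some point of $D$ has a bounded forward orbit (for instance, $D$ is bounded). Then there is a random periodic orbit. If there are only finitely many in $Q$, they carry all the ergodic measures on $\Omega\times Q$.
\end{cor}

A \emph{H\'enon cocycle} is a cocycle of the form
$$f_\omega(x,y)=(p_\omega(x)-b_\omega y,\;x),$$
where $p_\omega$ is a real polynomial of degree $d_\omega\geq2$. We assume that $d_\omega$, $b_\omega$ and the coefficients of $p_\omega$ are bounded, and that $b_\omega$ and the leading coefficient are bounded away from zero.

\begin{teo}\label{t.henon}
Any H\'enon cocycle such that
\begin{equation}\label{e.jacobian}
\int\log|b_\omega|\,d\PP<-2\int\log d_\omega\,d\PP
\end{equation}
is mildly dissipative, and all its ergodic measures are limits of periodic measures. It has a random periodic orbit if and only if it has a bounded forward orbit with positive probability.
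\end{teo}

The threshold is the one obtained for a single map from Wiman's theorem~\cite{LP,DL,CP}. In the quasi-periodic case we get:

\begin{cor}\label{c.qp}
Let $\theta\mapsto\theta+\alpha$ be a minimal translation of $\TT^k$, let $a\colon\TT^k\to\RR$ be continuous and let $0<|b|<1/4$. If the map
$$(\theta,x,y)\mapsto(\theta+\alpha,\;a(\theta)-x^2-by,\;x)$$
has one bounded forward orbit, then it has a measurable finite-valued invariant graph. The measures carried by these graphs are dense among its ergodic measures.
\end{cor}

The sets $O_\omega$ that we build may depend on the future of the forcing, and we give no bound on their cardinality. The separation condition is essential to the proof, and the following question stays open.

\begin{prob}
Does corollary~\ref{c.brouwer} hold without the third item of definition~\ref{d.mild}?
\end{prob}

The proof of theorem~\ref{t.closing} has two parts. Stable curves which separate two points are ordered and can be pulled back monotonically. A lower limit of such pullbacks is an invariant set that carries only periodic measures (section~\ref{s.covering}); this replaces the fixed point theorem. In order to find curves that can be pulled back forever, we measure the distance between two points by the mass of the stable manifolds which separate them. Either typical points are uniformly far apart, or the measure splits into finitely many small pieces which are permuted. Each case gives a construction (section~\ref{s.density}).

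\paragraph{Conventions.}
We omit $\omega$ when the fiber is clear, and we discard invariant null sets without mention. Sets defined by a quantifier over the plane are analytic or coanalytic, hence measurable, and measurable choices are made with the Jankov--von Neumann selection theorem. We often use that a measurable function which is monotone along the orbits of an ergodic system is almost everywhere constant. We also use that a non-empty random compact set $K_\omega\subset Q$ with $f_\omega(K_\omega)\subset K_{\sigma\omega}$ carries an ergodic measure~\cite[section 1.6]{A}.

\section{Stable manifolds}\label{s.stable}

In this section and the next two, the cocycle is mildly dissipative. The \emph{stable class} of $x$ is
$$W_\omega(x)=\Big\{y\in\RR^2:\ \limsup_{n\to+\infty}\tfrac1n\log|f^n_\omega(y)-f^n_\omega(x)|<0\Big\}.$$
These classes form an invariant partition of the fibers. We use the following form of the stable manifold theorem (see~\cite[sections 5 and 6]{R} and~\cite[chapter 7]{A}).

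\begin{teo*}[Stable manifolds]
Let $\mu$ be an ergodic measure on $\Omega\times Q$. If $\lambda^+<0$, then $W_\omega(x)$ is a neighborhood of $x$ for $\mu$-almost every point. If $\lambda^-<0\leq\lambda^+$, it is an injectively immersed $C^1$-line, tangent to the Oseledets direction of $\lambda^-$, which depends measurably on $(\omega,x)$; the forward iterates of any of its compact arcs have lengths going to zero. For holomorphic maps, the local stable manifold is a holomorphic graph over the stable direction.
\end{teo*}

\begin{lemma}\label{l.null}
Let $\mu$ be an ergodic measure on $\Omega\times Q$ which is not periodic. Then, for almost every $\omega$, each stable class has $\mu_\omega$-measure zero. Moreover $\lambda^-<0\leq\lambda^+$.
\end{lemma}
\begin{proof}
The function $\mu_\omega(\{x\})$ is invariant, hence constant, and it vanishes since $\mu$ is not periodic. So the invariant measure $\int\mu_\omega\otimes\mu_\omega\,d\PP$ on pairs does not charge the diagonal. By Poincar\'e recurrence, almost no pair is asymptotic. This gives the first claim. If $\lambda^+<0$, the class of a typical point would have positive measure.
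\end{proof}

We now fix such a measure $\mu$, and an invariant Borel set $G\subset\Omega\times Q$ of full measure, with fibers $G_\omega$, on which the almost sure properties hold.

\paragraph{Walls.}
A \emph{crosscut} is an open arc in $D$ whose closure is a compact $C^1$-arc with both ends in $\partial D$. Its complement in $D$ has two components, its \emph{sides}. It \emph{separates} two sets if they lie in different sides.

For $x\in G_\omega$, a \emph{wall of $x$} is a component of $W_\omega(x)\cap D$ for the topology of the line $W_\omega(x)$. The wall $\gamma(x)$ which contains $x$ is a crosscut by definition~\ref{d.mild}. Since $f(\overline D)\subset D$, the image of a wall is contained in a wall, and the compact arcs
$$W^n(x):=(f^n_\omega)^{-1}\big(\overline{\gamma(f^n_\omega(x))}\big)$$
increase with $n$ and have their ends outside $\overline D$ for $n\geq1$. They exhaust $W_\omega(x)$: arcs of this line are contracted, whereas by recurrence both halves of $\gamma(f^n(x))$ have a definite length for infinitely many $n$. A wall which meets $W^n(x)$ is contained in it, and we then say that it has \emph{depth at most $n$}.

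Consequently all the walls are crosscuts, and two walls in the same fiber are disjoint or equal. Their points have bounded forward orbits, so they lie in the compact set $f_\omega^{-1}(Q)$.

For $a,b\in D$, let $[a,b]$ be the set of walls that separate $a$ from $b$. It is totally ordered: $\gamma<\gamma'$ when $\gamma$ separates $a$ from $\gamma'$. This is the order in which any path from $a$ to $b$ in $D$ meets them for the first time. If $z\in\gamma\in[a,b]$, then
\begin{equation}\label{e.segment}
[a,z]=\{\delta\in[a,b]:\delta<\gamma\},\qquad [z,b]=\{\delta\in[a,b]:\delta>\gamma\}.
\end{equation}
Indeed a wall $\delta$ which separates $a$ from $\gamma$ lies in the side of $\gamma$ containing $a$, so that $\gamma$ and $b$ are in the same side of $\delta$.

\begin{lemma}\label{l.separation}
Consider a family of walls contained in finitely many arcs $W^n(x)$, and two points $a,b\in D$ outside them. If every path from $a$ to $b$ in $D$ meets the family, then a finite non-zero number of its walls belong to $[a,b]$.
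\end{lemma}
\begin{proof}
The walls have finite total length and their ends are in $\partial D$, so a compact subset of $D$ meets only finitely many of them. Consider the graph whose vertices are the components of their complement and whose edges are the walls. It is connected and each edge disconnects it, hence it is a tree. The walls in $[a,b]$ are the edges between the two distinct vertices containing $a$ and $b$.
\end{proof}

Let $\gamma'\in[f(a),f(b)]$ be a wall of $f(x)$ of depth at most $n$. The set $f^{-1}(\gamma')\cap D$ is a union of walls of $x$ of depth at most $n+1$, and it meets every path from $a$ to $b$. By the lemma we can define $\pi(\gamma')$ as the smallest of these walls in $[a,b]$.

\begin{lemma}\label{l.pullback}
The map $\pi\colon[f(a),f(b)]\to[a,b]$ is strictly increasing, and $f(\pi(\gamma'))\subset\gamma'$.
\end{lemma}
\begin{proof}
Let $\gamma_1'<\gamma_2'$ and $z\in\pi(\gamma_2')$. Then $\gamma_1'\in[f(a),f(z)]$, so some wall $\delta\in[a,z]$ is mapped into $\gamma_1'$. By~\eqref{e.segment}, $\pi(\gamma_1')\leq\delta<\pi(\gamma_2')$.
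\end{proof}

\paragraph{A pseudo-distance.}
As for the spaces with measured walls of~\cite{CMV}, we set for $a,b\in D$
$$\rho^n_\omega(a,b)=\mu_\omega\{x\in G_\omega:\ x\text{ has a wall of depth at most $n$ in }[a,b]\},\qquad\rho_\omega=\sup_n\rho^n_\omega.$$
A wall in $[a,b]$ which avoids $c$ belongs to $[a,c]$ or to $[c,b]$. By lemma~\ref{l.null} these functions are therefore pseudo-distances. They vanish between two points of a wall, so $\rho(a,\gamma)$ is defined. By~\eqref{e.segment}, $\rho(a,\gamma)\leq\rho(a,b)$ when $\gamma\in[a,b]$. The existence of $\pi$ gives
\begin{equation}\label{e.contract}
\rho^n(f(a),f(b))\leq\rho^{n+1}(a,b),\qquad\rho(f(a),f(b))\leq\rho(a,b).
\end{equation}

\begin{lemma}\label{l.middle}
If $\rho(a,b)>2t>0$, there is $\gamma\in[a,b]$ with $\rho(a,\gamma)>t$ and $\rho(\gamma,b)>t$.
\end{lemma}
\begin{proof}
The walls $\gamma\in[a,b]$ with $\rho(a,\gamma)\leq t$ form an initial segment $J$. If it is not empty, it has a non-decreasing cofinal sequence $(\gamma_k)$, because the order embeds in $\RR$. By~\eqref{e.segment} and lemma~\ref{l.null}, the points having a wall in $J$ form a set of measure $\lim\rho(a,\gamma_k)\leq t$. The same holds at the other end, so these two segments do not cover $[a,b]$.
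\end{proof}

\paragraph{Rows.}
The next lemma relates the walls to the geometry of the plane.

\begin{lemma}\label{l.rows}
The following holds for almost every $\omega$.
\begin{enumerate}
\item Up to a null set, $G_\omega$ is a countable union of compact sets $Y$, called \emph{rows}. Each row has a continuous function $u\colon Y\to\RR$ with $\mu_\omega$-null level sets, such that $\gamma(x_2)$ separates $\gamma(x_1)$ from $\gamma(x_3)$ whenever $u(x_1)<u(x_2)<u(x_3)$.
\item For $\mu_\omega$-almost every $x$ and any neighborhood $U$ of $W^1(x)$, there is $\eta>0$ such that any $z\in D$ with $\rho^1(x,z)\leq\eta$ belongs to $U$.
\end{enumerate}
In particular $\rho(x,y)>0$ for $\mu_\omega\otimes\mu_\omega$-almost every pair.
\end{lemma}
\begin{proof}
By Lusin's theorem we may work in a compact set where the arc $W^1(x)$ depends continuously on $x$ in the $C^1$-topology. Fix $x_0$ in this set. Choose $C^1$-coordinates near $W^1(x_0)$ in which $x_0=(0,0)$ and the arc is a vertical segment containing $\{0\}\times[-1,1]$ in its interior, the rest of the arc and the points $(0,\pm1)$ being outside $\overline D$. For $\kappa$ small, the horizontal sides of $R=[-\kappa,\kappa]\times[-1,1]$ avoid $\overline D$, and $[-\kappa,\kappa]^2\subset D$.

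Let $Y$ be a small compact neighborhood of $x_0$ in the Lusin set. For $x\in Y$, the set $W^1(x)\cap R$ is a graph over $[-1,1]$ which contains $W^1(x)\cap D$. The wall $\gamma(x)$ crosses $[-\kappa,\kappa]\times\{0\}$ exactly once, transversally, at a point $(u(x),0)$. A level set of $u$ lies in one stable class. This proves the first item.

The graphs are disjoint or equal, and by compactness they depend continuously on the value of $u$. For almost every $x\in Y$ and any $\tau>0$, both sets
$$Y^\pm=\{y\in Y:\ 0<\pm(u(y)-u(x))<\tau\}$$
have positive measure. Take $\tau$ so small that the closed part of $R$ between the graphs of any $y^-\in Y^-$ and $y^+\in Y^+$ is contained in $U$. If $z\in D\setminus U$, any path from $x$ to $z$ in $D$ meets one of these two graphs. By lemma~\ref{l.separation}, $y^-$ or $y^+$ has a wall of depth at most $1$ in $[x,z]$. As the pair is arbitrary, this holds for all the points of $Y^-$ or for all those of $Y^+$. Any $\eta<\min\mu_\omega(Y^\pm)$ thus satisfies the second item.

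Finally, for almost every $x$ the equality $\rho(x,y)=0$ implies $y\in W^1(x)$, which is a null set.
\end{proof}

\begin{lemma}\label{l.sample}
Let $E$ be a set of full measure for $\int\mu_\omega\otimes\mu_\omega\,d\PP$. There are measurable sections $y_i(\omega)\in G_\omega$, $i\geq1$, such that for almost every $\omega$:
\begin{enumerate}
\item $(\omega,y_i(\omega),y_j(\omega))\in E$ whenever $i\neq j$;
\item for any $\eta>0$ there is $N$ such that, for every $p\in D$,
\begin{equation}\label{e.net}
\mu_\omega\{x:\ [p,x]\text{ contains fewer than two of the walls }\gamma(y_1),\dots,\gamma(y_N)\}<\eta.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mu_\omega$ as the image of the Lebesgue measure on $[0,1]$ by a jointly measurable map $\xi(\omega,\cdot)$. Set $y_i(\omega)=\xi(\omega,t_i)$, where the $t_i$ are independent and uniform. By Fubini's theorem it is enough to check the properties almost surely for a fixed typical $\omega$. The first one is clear.

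For the second, choose $m$ rows whose union has measure larger than $1-\eta/2$. For $N$ large, the values of $u$ at the points $y_1,\dots,y_N$ cut each of these rows into intervals of measure smaller than $\eta/(8m)$. The walls of the $y_i$ in one row cut $D$ into consecutive regions, which contain the consecutive intervals. Hence all the intervals except at most four are separated from $p$ by two of these walls.
\end{proof}

\section{Covering families}\label{s.covering}

\paragraph{The one-dimensional model.}
Suppose that continuous maps $f_\omega$ of the line satisfy $f_\omega(0)\leq0$ and $f_\omega(1)\geq1$. The smallest preimage in $[0,1]$ defines an increasing right inverse $\pi_\omega$ of $f_\omega$ on $[0,1]$. If $x_0=0$ and $x_{n+1}(\omega)=\pi_\omega(x_n(\sigma\omega))$, then $\liminf x_n$ is an invariant graph. We carry out the same construction with walls in place of points. The limit is no longer a point, but it is too thin to carry a non-periodic measure.
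\medskip

A \emph{finite extension} is an invertible ergodic system $(\hat\Omega,\hat\PP,\hat\sigma)$ with a finite-to-one factor map $\ho\mapsto\omega$ onto $(\Omega,\PP,\sigma)$. The cocycle lifts to $\hat\Omega$. The lift is mildly dissipative, since ergodic measures project to ergodic measures. Its periodic measures project to periodic measures.

\begin{defi}
A \emph{covering family} over a finite extension consists of measurable maps $a,b\colon\hat\Omega\to D$ and of sets of walls $I_\ho\subset[a(\ho),b(\ho)]$ such that:
\begin{itemize}
\item[--] there is a measurable choice of a wall in $I_\ho$;
\item[--] $I_{\hat\sigma\ho}$ is contained in $[f_\omega(a(\ho)),f_\omega(b(\ho))]$, with the same order;
\item[--] $\pi(I_{\hat\sigma\ho})\subset I_\ho$.
\end{itemize}
\end{defi}

\begin{prop}\label{p.covering}
For any covering family there is a periodic measure $\hat\nu$ on $\hat\Omega\times Q$ such that $[a(\ho),z]\subset[a(\ho),b(\ho)]$ for $\hat\nu$-almost every $(\ho,z)$.
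\end{prop}
\begin{proof}
Choose $\gamma_0(\ho)\in I_\ho$ measurably and put $\gamma_{n+1}(\ho)=\pi(\gamma_n(\hat\sigma\ho))$. In each fiber let
$$T_n=\{\gamma_k:k\geq n\},\qquad
E_n=\bigcap_{\gamma\in T_n}\ \overline{\bigcup\{\delta\in T_n:\delta\leq\gamma\}},\qquad
Z=\bigcap_{m}\ \overline{\bigcup_{n\geq m}E_n}.$$
The intersections are countable and nested, so $E_n$ and $Z$ are non-empty random compact subsets of $f_\omega^{-1}(Q)$. By lemma~\ref{l.pullback}, $\pi$ is an increasing bijection from $T_n(\hat\sigma\ho)$ to $T_{n+1}(\ho)$, and $f_\omega(E_{n+1}(\ho))\subset E_n(\hat\sigma\ho)$. Hence $f_\omega(Z_\ho)\subset Z_{\hat\sigma\ho}\cap Q$, and $Z\cap Q$ carries an ergodic measure $\hat\nu$.

We claim that \emph{a crosscut $\gamma$ which is disjoint from all the $\gamma_k$ does not separate two points of $Z$.} If $\delta<\delta'<\delta''$ are in $T_0$ and if $\delta,\delta''$ lie in one side of $\gamma$, then this side meets $\delta'$ by connectedness, hence contains it. So there is an initial segment $J$ of $T_0$ whose walls lie in one side $H$, whereas the others lie in the other side $H'$. If every $T_n$ meets $J$, then $E_n\subset\overline H$ for all $n$. Otherwise $E_n\subset\overline{H'}$ for all large $n$. The claim follows.

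Assume that $\hat\nu$ is not periodic. Section~\ref{s.stable} then applies to $\hat\nu$. By lemma~\ref{l.null}, the stable classes of the countably many walls $\gamma_k$ are null for $\hat\nu_\ho$. By lemma~\ref{l.rows}, there are three points $x_1,x_2,x_3\in Z_\ho$ outside these classes such that the crosscut $\gamma(x_2)$ separates $x_1$ from $x_3$. This contradicts the claim.

Finally let $z\in Z\cap Q$ and $\delta\in[a,z]$. The wall $\delta$ separates $a$ from all the points close to $z$, hence from a point of some $\gamma_k$. By~\eqref{e.segment} it belongs to $[a,b]$.
\end{proof}

\section{Density of periodic measures: proof of theorem~\ref{t.closing}}\label{s.density}

We may assume that $\mu$ is not periodic. Fix $\eps>0$ and finitely many test functions $\varphi$, bounded by $1$ and $1$-Lipschitz in $x$. We look for a periodic measure $\nu$ such that $|\int\varphi\,d\nu-\int\varphi\,d\mu|\leq6\eps$ for each of them.

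For $L$ large, the arc $f^L(W^1(x))$ has length smaller than $\eps/2$ on a set of measure larger than $1-\eps/2$. By the second item of lemma~\ref{l.rows}, there are $\eta>0$ and a set $S$ with $\mu(S)<\eps$ such that, for $(\omega,x)\in G\setminus S$, the inequality $\rho^1(x,z)\leq\eta$ implies $|f^L(x)-f^L(z)|\leq\eps$. The functions $\psi=\varphi\circ F^L$ have the same integrals as $\varphi$ for invariant measures, and for $x\in G_\omega$, $z\in D$ they satisfy
\begin{equation}\label{e.shadow}
\rho^1(x,z)\leq\eta\ \Longrightarrow\ |\psi(\omega,x)-\psi(\omega,z)|\leq\eps+2\cdot\mathbf 1_S(\omega,x).
\end{equation}

Let $\rho_*$ be the essential infimum of $\rho_\omega(x,y)$ for $\int\mu_\omega\otimes\mu_\omega\,d\PP$. The cases $\rho_*>0$ and $\rho_*=0$ are analogous to the basic and the solenoidal sets in Blokh's decomposition of interval maps~\cite{B}.

\subsection{The case $\rho_*>0$}

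We reduce $\eta$ so that $\eta<\rho_*$. Lemma~\ref{l.sample} gives sections $y_i$ such that $\rho(y_i,y_j)\geq\rho_*$ for $i\neq j$, and which satisfy Birkhoff's theorem for $\mathbf 1_S$ and for the functions $\psi$. Hence there are integers $N,n_0$ and a set $\Omega_0$ of positive measure such that, for $\omega\in\Omega_0$:
\begin{itemize}
\item[--] property~\eqref{e.net} holds for every $p\in D$;
\item[--] $\rho^n(y_i,y_j)>\eta$ for $n\geq n_0$ and for distinct $i,j\leq N$;
\item[--] for $n\geq n_0$ and $i\leq N$, the Birkhoff averages of length $n$ of $\mathbf 1_S$ and of the functions $\psi$ at $(\omega,y_i)$ are $\eps$-close to their integrals for $\mu$.
\end{itemize}
Since $\sigma$ is aperiodic, we can reduce $\Omega_0$ so that its return times are at least $n_0$. Let $\sigma_0$ be the first return map, and let $\Sigma$ be the finite set of ordered pairs of distinct indices $i,j\leq N$.

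\begin{lemma}\label{l.step}
Let $\omega\in\Omega_0$ have return time $n$, let $(i,j)\in\Sigma$ and put $a=y_i(\omega)$. There are a point $b$ on a wall of $[y_i(\omega),y_j(\omega)]$ and a pair $(i',j')\in\Sigma$ such that $\rho^n(a,b)\leq\eta$, and such that the walls of $y_{i'}(\sigma_0\omega)$ and $y_{j'}(\sigma_0\omega)$ through these points belong to $[f^n(a),f^n(b)]$, in this order.
\end{lemma}
\begin{proof}
Let $c$ be a path in $D$ from $y_i$ to $y_j$. If $x$ has a wall of depth at most $n$ in $[y_i,y_j]$, let $t(x)$ be the first time at which $c$ meets one of these finitely many walls. The function $t$ is defined on a set of measure larger than $\eta$, and its level sets are null by lemma~\ref{l.null}. So some set $M=\{t\leq s\}$ has measure exactly $\eta$.

We apply~\eqref{e.net} at $\sigma_0\omega$ with $p=f^n(a)$. There is $x\in M$ such that $[f^n(a),f^n(x)]$ contains two walls $\gamma(y_{i'})<\gamma(y_{j'})$. Set $b=c(t(x))$. Then $f^n(b)\in\gamma(f^n(x))$, so $[f^n(a),f^n(b)]=[f^n(a),f^n(x)]$. By~\eqref{e.segment}, any wall of $[a,b]$ belongs to $[y_i,y_j]$, and $c$ meets it before the time $s$. Thus $\rho^n(a,b)\leq\mu_\omega(M)=\eta$.
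\end{proof}

We make these choices measurably and write $(i',j')=\theta_\omega(i,j)$. The sets
$$\Sigma_\omega=\bigcap_{k\geq1}\theta_{\sigma_0^{-1}\omega}\circ\dots\circ\theta_{\sigma_0^{-k}\omega}(\Sigma)$$
are non-empty and satisfy $\theta_\omega(\Sigma_\omega)=\Sigma_{\sigma_0\omega}$. Their cardinality does not increase along orbits, so it is constant and $\theta_\omega$ is a bijection between them. By keeping the pair $(i,j)$ unchanged between two visits to $\Omega_0$, we get an invertible finite-to-one extension of $\sigma$. Let $\hat\Omega$ be one of its ergodic components.

A point $\ho\in\hat\Omega$ is the $k$-th iterate of some $(\omega_0,(i,j))$, where $\omega_0\in\Omega_0$ has return time $n>k\geq0$. With the points $a,b$ of lemma~\ref{l.step}, we put
$$a(\ho)=f^k(a),\qquad b(\ho)=f^k(b),\qquad I_\ho=[a(\ho),b(\ho)].$$
This is a covering family. Indeed a wall of $I_\ho$ is obtained by pulling back $\gamma(y_{i'})$. The required inclusions are trivial for $k<n-1$. For $k=n-1$, property~\eqref{e.segment} gives the order-preserving inclusions
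$$I_{\hat\sigma\ho}\subset[y_{i'},y_{j'}]\subset[f^n(a),f^n(b)].$$

Let $\hat\nu$ be given by proposition~\ref{p.covering} and let $\nu$ be its projection. By~\eqref{e.contract}, for $\hat\nu$-almost every $(\ho,z)$,
$$\rho^1(a(\ho),z)\leq\rho^1(f^k(a),f^k(b))\leq\rho^{k+1}(a,b)\leq\eta.$$
The space $\hat\Omega$ is a tower over the preimage of $\Omega_0$. So for any bounded function $h$, the integral $\int h(\omega,a(\ho))\,d\hat\PP$ is a weighted mean of Birkhoff averages of $h$, of lengths at least $n_0$, at points $(\omega_0,y_i(\omega_0))$ with $\omega_0\in\Omega_0$. It is at most $2\eps$ for $h=\mathbf 1_S$, and it is $\eps$-close to $\int\psi\,d\mu$ for $h=\psi$. With~\eqref{e.shadow} this gives $|\int\psi\,d\nu-\int\psi\,d\mu|\leq6\eps$.

\subsection{The case $\rho_*=0$}

By~\eqref{e.contract}, the measure of the ball $\{y:\rho(x,y)<r\}$ does not decrease along orbits. It is thus almost everywhere equal to a constant $m(r)$, which is positive since $\rho_*=0$. After reducing $G$, this holds at every point of $G$ for every rational $r>0$.

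\begin{lemma}\label{l.partition}
For any rational $r>0$ there are measurable finite partitions of the sets $G_\omega$ into atoms of positive measure and of $\rho$-diameter at most $6r$, such that $f_\omega$ maps atoms onto atoms.
\end{lemma}
\begin{proof}
Say that $x,y\in G_\omega$ are \emph{adjacent} if some $w\in D$ satisfies $\rho(x,w)<r$ and $\rho(y,w)<r$. The atoms will be the connected components of this graph. Let $\ell$ denote the graph distance. Points at $\rho$-distance less than $r$ are adjacent, and an $r$-separated set has at most $1/m(r/2)$ points. So the components are finite in number, have positive measure and have finite $\ell$-diameter.

By~\eqref{e.contract}, the bijection $f_\omega\colon G_\omega\to G_{\sigma\omega}$ sends adjacent points to adjacent points. The number of components is then non-increasing, hence constant, and $f_\omega$ maps components onto components. For $x$ in a component $A$, let $e(x)$ be the essential supremum of $\ell(x,\cdot)$ on $A$. This function is also non-increasing along orbits, so it is almost everywhere equal to a constant $\Delta$.

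It remains to bound the diameter; as in a finite tree, the point is that $e$ would be smaller in the middle of a long component. Suppose that $x,x'\in A$ satisfy $e(x)=e(x')=\Delta$ and $\rho(x,x')>6r$. By lemma~\ref{l.middle} there is a wall $\gamma\in[x,x']$ at $\rho$-distance larger than $3r$ from both points. Let
$$V=\{v\in A:\ \rho(v,\gamma)<r\}.$$
Any two points of $V$ are adjacent.

\emph{Any chain of adjacent points of $A$ which leaves a side of $\gamma$ meets $V$.} Indeed, consider two consecutive points $v,v'$, only the first of which lies in this side, and a point $w$ within distance $r$ of both. Either $\gamma$ contains $v'$ or $w$, or it separates $w$ from $v$ or from $v'$. In each case $v$ or $v'$ is in $V$.

In particular $V$ is non-empty. It contains a $\rho$-ball of $G_\omega$, so it has positive measure and contains a point $y$ with $e(y)=\Delta$. Choose $z\in A$ with $\ell(y,z)=\Delta$, $\ell(x,z)\leq\Delta$ and $\ell(x',z)\leq\Delta$. Up to exchanging $x$ and $x'$, the point $z$ is not in the side of $\gamma$ which contains $x$. A shortest chain from $x$ to $z$ then contains a point $v\in V$, and
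$$\Delta\geq\ell(x,v)+\ell(v,z)\geq\ell(x,v)+\Delta-1.$$
Hence $\ell(x,v)\leq1$ and $\rho(x,\gamma)<3r$, a contradiction.

So $\rho\leq6r$ on a subset of full measure of $A$. This subset is $\rho$-dense in $A$ because balls have positive measure.
\end{proof}

By lemma~\ref{l.rows}, $\rho$ is positive on almost every pair. Since $\rho_*=0$, there is a rational $r>0$ such that the pairs with $36r<\rho<\eta/2$ have positive measure. Consider the partitions of lemma~\ref{l.partition} for this value. The triples $\ho=(\omega,A,B)$, where $A,B$ are atoms, form a finite-to-one extension of $\sigma$. The function $\sup_{A\times B}\rho$ is non-increasing along its orbits, hence constant on each ergodic component. By our choice of $r$, there is a component $\hat\Omega$ on which
$$24r<\rho(x,y)\leq\eta/2+12r\qquad\text{for all }x\in A,\ y\in B.$$
Choose measurably $a(\ho)\in A$ and $b(\ho)\in B$, and set
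$$I_\ho=\{\gamma\in[a,b]:\ \rho(x,\gamma)>6r\text{ for all }x\in A\cup B\}.$$

Let us check that this is a covering family. The set $I_\ho$ is non-empty by lemma~\ref{l.middle} with $t=12r$, so a wall can be selected measurably. Since the atoms have diameter at most $6r$, a wall of $I_\ho$ neither meets $A$ nor separates two of its points, and likewise for $B$. The ordered set $I_\ho$ is therefore independent of the choice of $a\in A$ and $b\in B$. In particular $I_{\hat\sigma\ho}\subset[f(a),f(b)]$, with the same order. For $\gamma'\in I_{\hat\sigma\ho}$ and $x\in A\cup B$, inequality~\eqref{e.contract} gives
$$\rho(x,\pi(\gamma'))\geq\rho(f(x),\gamma')>6r,$$
so that $\pi(\gamma')\in I_\ho$.

Let $\hat\nu$ be given by proposition~\ref{p.covering} and let $\nu$ be its projection. For $\hat\nu$-almost every $(\ho,z)$ and every $x\in A$,
$$\rho(x,z)\leq6r+\rho(a,b)\leq\eta/2+18r\leq\eta.$$
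Choose $\ho$ according to $\hat\PP$, and then $x$ according to the normalized restriction of $\mu_\omega$ to $A$. The law of $(\omega,x)$ is invariant and absolutely continuous with respect to $\mu$, hence equal to $\mu$. Integrating~\eqref{e.shadow} gives $|\int\psi\,d\nu-\int\psi\,d\mu|\leq3\eps$. Theorem~\ref{t.closing} is proved in both cases.\qed

\begin{proof}[\bf Proof of corollary~\ref{c.brouwer}]
The points whose forward orbit stays in $Q$ form a forward invariant random compact set. It is non-empty with positive probability, hence almost surely. It thus carries an ergodic measure, and theorem~\ref{t.closing} gives both statements.
\end{proof}

\section{H\'enon cocycles: proof of theorem~\ref{t.henon}}

\subsection{Mild dissipation}

Choose $R\geq1$ such that $|p_\omega(x)|\geq(2|b_\omega|+2)|x|$ for all $|x|\geq R$ and all $\omega$. We set
$$D=\{(x,y):\ |y|<\max(|x|,R)+1\},\qquad Q=[-R,R]^2.$$
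Let $(x,y)\in\overline D$. If $|x|\leq R$, its image is in $D$. If $|x|>R$, then $|y|\leq2|x|$ and the first coordinate of the image has modulus at least $2|x|$; the image is again in $D$ and the orbit goes to infinity. This gives the first item of definition~\ref{d.mild}. The second follows from~\eqref{e.jacobian}.

If $(x,y)\notin D$, its preimage $(y,(p(y)-x)/b)$ is not in $D$ and has second coordinate of modulus at least $2|y|$, so the backward orbit goes to infinity. By recurrence, all the invariant measures are thus carried by $\Omega\times Q$. Moreover every forward orbit enters $D$, since $|y|$ decreases by at least $1$ at each step outside $D$. By theorem~\ref{t.closing} and corollary~\ref{c.brouwer}, it only remains to check the third item of the definition. We use a local version of the argument with Wiman's theorem from~\cite{LP,DL}; its application to real maps appears in~\cite[section 4.2]{CP}, where it is attributed to Dujardin and Lyubich.
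\medskip

Let $\mu$ be ergodic with $\lambda^+\geq0$, so that $\lambda^-\leq\int\log|b_\omega|\,d\PP$. The number of branches of $W_\omega(q)$ contained in $D$ does not decrease along orbits, hence it is almost everywhere constant. Assume that it is not zero. Then, at a typical point $(\omega,q)$, some branch has all its backward iterates in $D$. They are even contained in $Q$, since their points have bounded forward orbits.

The maps extend to polynomial automorphisms of $\CC^2$, with the same exponents. The local stable manifold of $q$ in $\CC^2$ is a holomorphic graph which is invariant under complex conjugation. It has therefore a parametrization $\zeta$, holomorphic near the closed unit disc, with $\zeta(0)=q$ and $\zeta'(0)\neq0$, which sends $(0,1]$ into the branch considered above. We use the maximum norm on $\CC^2$ and put
$$g_n=f_\omega^{-n}\circ\zeta,\qquad v_n=\log^+(\|g_n\|/R),\qquad N_n=d_{\sigma^{-1}\omega}\cdots d_{\sigma^{-n}\omega}.$$
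The function $v_n$ is subharmonic and vanishes on $[0,1]$. For some constant $C_0$ one has
$$\log^+\|f_\omega^{-1}(z)\|+C_0\leq d_\omega\,(\log^+\|z\|+C_0),$$
so $v_n\leq C_1N_n$ on the unit disc, with $C_1$ independent of $n$.

In the unit disc slit along $[0,1]$, the harmonic measure of the circle seen from $t$ is at most $C_2\sqrt{|t|}$, as one sees by taking a square root. The maximum principle gives $v_n\leq C_1C_2$ on $\{|t|\leq N_n^{-2}\}$. By Cauchy's inequality, $\|g_n'(0)\|\leq C_3N_n^2$. But $\zeta'(0)$ spans the stable direction, so $\frac1n\log\|g_n'(0)\|$ converges to $-\lambda^-$. Hence $-\lambda^-\leq2\int\log d_\omega\,d\PP$, which contradicts~\eqref{e.jacobian}.\qed

\begin{proof}[\bf Proof of corollary~\ref{c.qp}]
The closure of a bounded forward orbit carries an ergodic probability measure. It projects to the Haar measure of $\TT^k$, and theorem~\ref{t.henon} applies.
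\end{proof}

\subsection{A cocycle of the disc without random periodic orbit}\label{ss.example}

The following example shows that a trapping disc is not enough. Let $\sigma$ be the shift on $\{-1,1\}^{\mathbb Z}$ with the uniform Bernoulli measure, let $\alpha$ be irrational, and consider the maps $z\mapsto e^{2\pi i\alpha}z+\omega_0$ of $\CC$. In the coordinates $(s,\theta)=(1/\log|z|,\ \arg z/2\pi)$ near infinity, they extend smoothly to the circle $s=0$, where they are infinitely tangent to $(s,\theta+\alpha)$. Extend them to $s<0$ by $(h(s),\theta+\alpha)$, where the diffeomorphism $h$ of $(-\infty,0]$ is infinitely tangent to the identity at $0$ and satisfies $h(s)>s$ for $s<0$. We get a smooth cocycle of the plane which maps the closed disc bounded by $s=-1$ into its interior.

There is no invariant measure in the region $s<0$. There is none in $\CC$ either: the random variables
$$e^{-2\pi in\alpha}z_n-z_0=\sum_{k=0}^{n-1}e^{-2\pi i(k+1)\alpha}\omega_k$$
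would be tight, which contradicts the central limit theorem. For an invariant measure on the circle $s=0$, the non-trivial Fourier coefficients of $\mu_\omega$ are eigenfunctions of $\sigma$ with eigenvalues different from $1$, so they vanish. The only invariant measure is therefore the product of $\PP$ with the Lebesgue measure on this circle, and it is not periodic.

\begin{thebibliography}{CMV}
\small
\bibitem[A]{A} L. Arnold, \emph{Random dynamical systems}. Springer, 1998.
\bibitem[B]{B} A. Blokh, The ``spectral'' decomposition for one-dimensional maps. \emph{Dynamics Reported} \textbf{4} (1995).
\bibitem[CMV]{CMV} P.-A. Cherix, F. Martin, A. Valette, Spaces with measured walls, the Haagerup property and property (T). \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004).
\bibitem[CP]{CP} S. Crovisier, E. Pujals, Strongly dissipative surface diffeomorphisms. \emph{Comment. Math. Helv.} \textbf{93} (2018).
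\bibitem[CPT]{CPT} S. Crovisier, E. Pujals, C. Tresser, Mildly dissipative diffeomorphisms of the disk with zero entropy. \emph{Acta Math.} \textbf{232} (2024).
\bibitem[D]{D} R. Dujardin, A closing lemma for polynomial automorphisms of $\CC^2$. \emph{Ast\'erisque} \textbf{415} (2020).
\bibitem[DL]{DL} R. Dujardin, M. Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\CC^2$. \emph{Invent. Math.} \textbf{200} (2015).
\bibitem[FF]{FF} A. Fink, P. Frederickson, Ultimate boundedness does not imply almost periodicity. \emph{J. Differential Equations} \textbf{9} (1971).
\bibitem[HLL]{HLL} W. Huang, Z. Lian, K. Lu, Ergodic theory of random Anosov systems mixing on fibers. arXiv:1612.08394.
\bibitem[JK]{JK} T. J\"ager, G. Keller, Random minimality and continuity of invariant graphs in random dynamical systems. arXiv:1211.5885.
\bibitem[Ka]{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} \textbf{51} (1980).
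\bibitem[Kl]{Kl} M. Kl\"unger, Periodicity and Sharkovsky's theorem for random dynamical systems. \emph{Stoch. Dyn.} \textbf{1} (2001).
\bibitem[LJ]{LJ} Y. Le Jan, \'Equilibre statistique pour les produits de diff\'eomorphismes al\'eatoires ind\'ependants. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{23} (1987).
\bibitem[LP]{LP} M. Lyubich, H. Peters, Classification of invariant Fatou components for dissipative H\'enon maps. \emph{Geom. Funct. Anal.} \textbf{24} (2014).
\bibitem[OO]{OO} G. Ochs, V. Oseledets, Topological fixed point theorems do not hold for random dynamical systems. \emph{J. Dynam. Differential Equations} \textbf{11} (1999).
\bibitem[R]{R} D. Ruelle, Ergodic theory of differentiable dynamical systems. \emph{Publ. Math. IH\'ES} \textbf{50} (1979).
\bibitem[SY]{SY} W. Shen, Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows. \emph{Mem. Amer. Math. Soc.} \textbf{136} (1998).
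\end{thebibliography}

\end{document}
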